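\documentclass[a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[KPZ equation and the deletion channel]{Kardar-Parisi-Zhang equation and the information rate of the deletion channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deletion channel with i.i.d.\ input on $q$ letters. We prove that, as the deletion probability $d$ tends to one, its information rate is asymptotic to $(q-1)^2(1-d)^3/12$ nats per letter. This is a case of a general law for channels with deletions, insertions and substitutions, which also holds at low signal-to-noise ratio. The constant comes from the stochastic heat equation (SHE), which we obtain as the scaling limit of the likelihood ratio. The same limit governs the number of occurrences of a typical word of length $m\asymp n^{2/3}$ as a subsequence of a random text of length $n$. This disproves the conjecture of Janson and Szpankowski that such counts are always asymptotically normal or log-normal.
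\end{abstract}

\maketitle

\section{Introduction}

We consider a channel that loses synchronization. Its input $X=(X_1,\ldots,X_n)$ consists of i.i.d.\ letters with law $\nu$. A \emph{noisy copy} of a letter is its image under a fixed memoryless channel. We write $\mu$ for the law of the copy, and assume that a letter and its copy have joint law
\[
(1+\eta(x,y))\,\nu(dx)\mu(dy),\qquad 0<\chi^2:=\iint\eta^2\,d\nu\,d\mu<\infty .
\]
The alphabets may be any standard Borel spaces. Since the marginals are $\nu$ and $\mu$,
\begin{equation}\label{eq:cent}
\int\eta(x,y)\,\nu(dx)=0,\qquad \int\eta(x,y)\,\mu(dy)=0 .
\end{equation}
For $i=1,\ldots,n$ in turn, the channel first emits a spurious letter of law $\mu$ with probability $\iota$. It then emits a noisy copy of $X_i$ with probability $\eps>0$. All these choices are independent. The receiver sees only the concatenation $Y$ of the emitted letters. The mean and variance of the number of letters emitted at one step are
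\[
\rho=\eps+\iota,\qquad v=\eps(1-\eps)+\iota(1-\iota),
\]
and we assume $v>0$. Let $I_n=I(X;Y)$ be the mutual information, in nats. Cutting the output at a known place can only help the receiver, so $I_n$ is subadditive. The \emph{information rate} is
\begin{equation}\label{eq:rate}
\I=\lim_{n\to\infty}\frac{I_n}{n}=\inf_n\frac{I_n}{n}.
\end{equation}
For finite alphabets, this rate is achieved by random codebooks with i.i.d.\ letters \cite{Dob}.

The basic example is the \emph{deletion channel} with deletion probability $d$. Here $\iota=0$, $\eps=1-d$ and copies are exact. If $\nu$ charges $q$ letters, then $\mu=\nu$ and
\begin{equation}\label{eq:exact}
\eta(x,y)=\frac{\1\{x=y\}}{\nu(y)}-1,\qquad \chi^2=q-1 .
\end{equation}

The study of $\I$ goes back to Gallager \cite{Gal}. For uniform bits, his lower bound (see also \cite{DG}) is positive when $d<1/2$. The regime $d\to0$ is well understood \cite{KM}, but much less is known as $d\to1$. Drmota, Szpankowski and Viswanathan \cite{DSV} expressed $I_n$ through subsequence counts and proved that $\I=O\big((1-d)^{4/3}\log\frac1{1-d}\big)$. Further bounds are in \cite{HOS,PIW}. Even the positivity of $\I$ for all $d<1$ was established only recently, by Jeong and Pernice \cite{JP}, who also computed the annealed (second moment) upper bound exactly. To our knowledge, neither a lower bound of the correct order nor the asymptotics of $\I$ as $d\to1$ has been found.

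A closely related problem concerns the number $\Omega_n(w)$ of occurrences of a word $w$ of length $m$ as a subsequence of $X$. For fixed $w$ this count is asymptotically normal \cite{FSV}. Janson and Szpankowski \cite{JS} used the Hoeffding decomposition to prove normality for $m=o(n^{1/3})$, and for $m=o(n^{1/2})$ under conditions on $w$. For constant words with $m=o(n)$ they found that the count is asymptotically normal or log-normal. They conjectured that this dichotomy holds for all words.

Both problems involve a directed polymer. Let $R_i$ be the indicator that $X_i$ is copied, and let $K_i$ be the number of letters emitted in the first $i$ steps. We write $\PP$ and $\mathbf E$ for the law and expectation of the \emph{pattern} $(R_i,K_i)_i$, and put $B_n(m)=\PP(K_n=m)$. If $R_i=1$, the copy of $X_i$ is $Y_{K_i}$. So, given $K_n=m$, the pair $(X,Y)$ has density
\begin{equation}\label{eq:Z}
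Z_{n,m}(x,y)=\mathbf E\Big[\prod_{i:R_i=1}\big(1+\eta(x_i,y_{K_i})\big)\,\Big|\,K_n=m\Big]
\end{equation}
with respect to $\Q=\nu^{\otimes n}\otimes\mu^{\otimes m}$, which is the product of its marginals. Write $\E$ for expectation under $\Q$. As $K_n=|Y|$ is independent of $X$,
\begin{equation}\label{eq:In}
I_n=\sum_m B_n(m)\,\E[Z_{n,m}\log Z_{n,m}].
\end{equation}
Formula \eqref{eq:Z} is a point-to-point partition function with weights $1+\eta(X_i,Y_k)$. The polymer picture of sequence alignment is due to Hwa and L\"assig \cite{HL}, and it is developed for the deletion channel in \cite{JP}.

Alberts, Khanin and Quastel \cite{AKQ} showed that polymers with weak independent weights converge to the SHE
\[
\partial_t\ZZ=\tfrac12\partial_{xx}\ZZ+\ZZ\dot W,\qquad \ZZ(0,\cdot)=\delta_0,
\]
whose logarithm solves the Kardar-Parisi-Zhang (KPZ) equation. Corwin and Gu \cite{CG} found the same limit for large deviation probabilities of a random walk in a weak random environment. They expand the probability in polynomial chaos, note that the coefficients are built from binomial probabilities, and pass to the limit in a frame moving along a ray. We apply their idea to the likelihood ratio \eqref{eq:Z}.

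We need the limit in the following form. Let $p(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $\Delta_r=\{0<t_1<\cdots<t_r<1\}$. With $(t_0,u_0)=(0,0)$ and $(t_{r+1},u_{r+1})=(1,0)$, define
\[
\varrho_r(t,u)=\frac{\prod_{j=1}^{r+1}p(t_j-t_{j-1},u_j-u_{j-1})}{p(1,0)},\qquad
\Theta_r=\int_{\Delta_r\times\R^r}\varrho_r\prod_{j=1}^rW(dt_j,du_j).
\]
Here $\varrho_r(t,\cdot)$ is the density of a standard Brownian bridge at the times $t_1,\ldots,t_r$. By the Wiener chaos expansion of the SHE and Brownian scaling,
\begin{equation}\label{eq:chaosSHE}
\ZZ_T:=\frac{\ZZ(T,0)}{p(T,0)}\overset{\rm law}{=}1+\sum_{r\ge1}T^{r/4}\Theta_r .
\end{equation}
This variable is strictly positive (see \cite{ACQ}) and has mean one. We use a theorem of Das and Tsai \cite[Theorem 1.1]{DT}: for every real $a>0$,
\begin{equation}\label{eq:DT}
\lim_{T\to\infty}\frac1T\log\E\,\ZZ_T^{\,a}=\frac{a^3-a}{24}.
\end{equation}
(They state it for $\ZZ(T,0)$. The factor $p(T,0)$ does not affect the limit.)

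\subsection{Main results}
Two scales enter:
\[
N=\frac{v}{\chi^4\eps^4},\qquad b=\sqrt{Nv}=\frac{v}{\chi^2\eps^2}.
\]
We will see that $N$ input letters carry an amount of information of order one. Over that length the alignment drifts by about $b$ letters. We call a sequence of channels \emph{weak} if, for some fixed $\kappa$,
\begin{equation}\label{eq:weak}
b\to\infty\qquad\text{and}\qquad\iint\eta^4\,d\nu\,d\mu\le\kappa\chi^4 .
\end{equation}

\begin{thm}\label{t:rate}
Along every weak sequence of channels,
\[
\I=(1+o(1))\,\frac{\chi^4\eps^4}{12\,v}.
\]
Moreover, there is a universal constant $C$ such that $\I\le C\chi^4\eps^4/v$ for every channel with $b\ge1$.
\end{thm}

Two special cases follow by substitution.

\begin{cor}\label{c:del}
{\rm (i)} For the deletion channel with any fixed input law charging $q\ge2$ letters,
\[
\lim_{d\to1}\frac{\I}{(1-d)^3}=\frac{(q-1)^2}{12}.
\]
The supremum of $\I$ over all input laws on $q$ letters is also of exact order $(1-d)^3$.

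{\rm (ii)} Fix $\eps$ and $\iota$. Take uniform input bits, and let each copy be flipped with probability $(1-\theta)/2$. Then $\I\sim\eps^4\theta^4/(12v)$ as $\theta\to0$.
\end{cor}

\begin{rem}
These results concern i.i.d.\ inputs, and they do not determine the capacity. The binary deletion channel has capacity at least $(1-d)/9$ bits \cite{MD}. Thus i.i.d.\ codebooks fall short of capacity by a factor of exact order $(1-d)^2$. In (ii), a receiver who knew the pattern would obtain a rate of order $\theta^2$ rather than $\theta^4$.
\end{rem}

Behind Theorem~\ref{t:rate} is a scaling limit at block lengths of order $N$. Put $F(T)=\E[\ZZ_T\log\ZZ_T]$.

\begin{thm}\label{t:cross}
Consider a weak sequence of channels, and let $n/N\to T\in(0,\infty)$. Under the product of the laws of $X$ and $Y$, the likelihood ratio $Z_{n,|Y|}$ converges in distribution to $\ZZ_T$. Moreover $I_n\to F(T)$.
\end{thm}

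The last theorem treats subsequence counts. We say that a sequence of random variables converges in law \emph{given $w$} if its conditional law given $w$ converges weakly, in probability, to a deterministic limit.

\begin{thm}\label{t:words}
Fix a law $\nu$ charging $q\ge2$ letters. Let the text $X$ and the word $w$ be independent, with i.i.d.\ letters of law $\nu$ and lengths $n$ and $m$. Suppose that $m\to\infty$ and $m\le n/2$. Put
\[
Z=\frac{\Omega_n(w)}{\E[\Omega_n(w)\mid w]},\qquad T_n=\frac{(q-1)^2m^3}{n(n-m)} .
\]
\begin{enumerate}
\item[(a)] If $T_n\to0$, then $T_n^{-1/4}(Z-1)$ converges in law, given $w$, to a centered Gaussian variable of variance $\sqrt\pi/2$.
\item[(b)] If $T_n\to T\in(0,\infty)$, then $Z$ converges in law, given $w$, to $\ZZ_T$.
\item[(c)] If $T_n\to\infty$, then $Z\to0$ in probability.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:JS}
There are deterministic words $w_n$ of length $m\asymp n^{2/3}$ such that neither $\Omega_n(w_n)$ nor $\log\Omega_n(w_n)$ is asymptotically normal, under any centering and scaling.
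\end{cor}

The proofs must overcome two obstacles that do not arise in \cite{AKQ,CG}. First, the $nm$ weights are functions of only $n+m$ letters. They are far from independent, so the convergence criterion of Caravenna, Sun and Zygouras \cite{CSZ} does not apply. However, alignments are increasing in both coordinates, and this makes the monomials of the chaos expansion exactly orthogonal. The problem then reduces to a central limit theorem for a banded bilinear form. This is done in Section~\ref{s:chaos}.

Second, in \eqref{eq:rate} the length tends to infinity before the channel becomes weak. For polymers with independent weights, the corresponding exchange of limits for the free energy is due to Nakashima \cite{Nak}. For deletion channels, the usual method is to reveal the block boundaries in the output and pay for their entropy, as in \cite{FD}. This costs about $\log b$ per block, which swamps the signal $F(T)$. In Section~\ref{s:rate} we discard the input letters near each boundary, which lowers the cost to $\frac12\log T+O(1)$.

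Throughout, $C$ denotes a constant that may change from line to line. It is universal unless a dependence is indicated.

\section{Proof of Theorems~\ref{t:cross} and \ref{t:words}: convergence of the polynomial chaos}\label{s:chaos}

We need three lemmas, dealing with the expansion, its coefficients and its noise. We state them, deduce the theorems, and prove the lemmas in Section~\ref{s:lemmas}.

Fix $n$ and $m$ with $B_n(m)>0$. A \emph{chain} of length $r$ is a sequence $z=((i_1,k_1),\ldots,(i_r,k_r))$ with
\[
1\le i_1<\cdots<i_r\le n,\qquad 1\le k_1<\cdots<k_r\le m .
\]
Put $\eta_z=\prod_j\eta(X_{i_j},Y_{k_j})$ and $\widetilde B_g(k)=\PP(K_g=k\mid R_g=1)$.

\begin{lem}\label{l:exp}
We have $Z_{n,m}=1+\sum_{r\ge1}\sum_z\psi_r(z)\eta_z$, where $z$ runs over chains of length $r$ and, with $i_0=k_0=0$,
\begin{equation}\label{eq:psi}
\psi_r(z)=\eps^r\,\frac{B_{n-i_r}(m-k_r)}{B_n(m)}\prod_{j=1}^r\widetilde B_{i_j-i_{j-1}}(k_j-k_{j-1}).
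\end{equation}
Under $\Q$, the variables $\eta_z$ are centered and pairwise orthogonal, and $\E\eta_z^2=\chi^{2r}$.
\end{lem}

We now pass to the frame moving along the ray $k=im/n$. Set
\[
s=\sqrt{nv},\qquad T_n=n/N,\qquad h=h_n(m)=sB_n(m).
\]
To the point $(i,k)$ we attach the cell
\[
\Big(\frac{i-1}n,\frac in\Big]\times\Big[\frac{k-im/n}{s},\frac{k+1-im/n}{s}\Big).
\]
These cells have area $1/(ns)$ and tile $(0,1]\times\R$. We regard a function $f$ on chains of length $r$ as a step function on $\Delta_r\times\R^r$, equal to zero on products of cells that do not form a chain. Define
\[
J_r(f)=\frac1{\chi^r(ns)^{r/2}}\sum_zf(z)\eta_z,\qquad\varphi_r=(s/\eps)^r\psi_r .
\]
By Lemma~\ref{l:exp}, the $J_r$ have orthogonal ranges and
\begin{equation}\label{eq:iso}
\E J_r(f)^2=\|f\|^2_{L^2(\Delta_r\times\R^r)} .
\end{equation}
Since $\eps\chi\sqrt{n/s}=T_n^{1/4}$, the expansion becomes the discrete counterpart of \eqref{eq:chaosSHE}:
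\begin{equation}\label{eq:chaos}
Z_{n,m}=1+\sum_{r\ge1}T_n^{r/4}J_r(\varphi_r).
\end{equation}
A sequence of channels and lengths $(n,m)$ will be called \emph{central} if $s\to\infty$ and $(m-n\rho)/s$ stays bounded. Since $n\rho\ge s^2$, we then have $m/s\to\infty$. By Lemma~\ref{l:llt}, $h$ is then eventually bounded below.

\begin{lem}\label{l:coef}
For every channel and all $n,m$ and $r\ge1$,
\begin{equation}\label{eq:norm}
\|\varphi_r\|_{L^2}^2\le\frac{C^r}{h^2\,\Gamma(\frac{r+1}2)} .
\end{equation}
Along a central sequence, $\varphi_r\to\varrho_r$ in $L^2(\Delta_r\times\R^r)$ for each $r$.
\end{lem}

Lemma~\ref{l:llt} also gives $h\le C$. So \eqref{eq:chaos} and \eqref{eq:norm} imply
\begin{equation}\label{eq:second}
\E Z_{n,m}^2\le C_T\,h^{-2}\qquad\text{whenever }T_n\le T .
\end{equation}

For a continuous function $f$ with compact support in $(0,1)\times\R$, put
\[
f_{ik}=f\Big(\frac in,\frac{k-im/n}s\Big),\qquad W_n(f)=\frac1{\chi\sqrt{ns}}\sum_{i=1}^n\sum_{k=1}^mf_{ik}\,\eta(X_i,Y_k).
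\]

\begin{lem}\label{l:noise}
Consider a central sequence that satisfies the moment bound in \eqref{eq:weak}. Under $\Q$, any finite family of the variables $W_n(f)$ converges in law, given $Y$, to the corresponding family of white noise integrals $W(f)$.
\end{lem}

These lemmas combine as follows.

\begin{prop}\label{p:conv}
In the setting of Lemma~\ref{l:noise}, the following limits hold in law, given $Y$.
\begin{enumerate}
\item[(a)] If $T_n\to0$, then $T_n^{-1/4}(Z_{n,m}-1)\to\Theta_1$.
\item[(b)] If $T_n\to T\in(0,\infty)$, then $Z_{n,m}\to\ZZ_T$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $f=f_1\otimes\cdots\otimes f_r$ \emph{separated} if the $f_j$ are continuous, compactly supported, and supported in time in disjoint closed subintervals of $(0,1)$ arranged in increasing order. Finite linear combinations of separated functions are dense in $L^2(\Delta_r\times\R^r)$.

Let $f$ be separated. Suppose that $(i,k)$ contributes to $W_n(f_j)$ and $(i',k')$ to $W_n(f_{j+1})$. Then $i'-i\ge\delta n$ and $k'-k\ge\delta m-C_fs$, for some $\delta>0$ depending on $f$. Since $m/s\to\infty$, every term in the product $W_n(f_1)\cdots W_n(f_r)$ is eventually indexed by a chain. Hence
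\[
W_n(f_1)\cdots W_n(f_r)=J_r(f^{(n)}),
\]
where $f^{(n)}(z)=\prod_j(f_j)_{i_jk_j}$, and $f^{(n)}\to f$ in $L^2$. Likewise, the multiple Wiener integral of $f$ is $W(f_1)\cdots W(f_r)$.

Fix $R$ and $\delta'>0$. For each $r\le R$, approximate $\varrho_r$ within $\delta'$ in $L^2$ by a combination of separated functions. By \eqref{eq:iso} and Lemma~\ref{l:coef}, $J_r(\varphi_r)$ is eventually within $2\delta'$, in $L^2(\Q)$, of a fixed polynomial in finitely many $W_n(f)$. The variable $\Theta_r$ is within $\delta'$ of the same polynomial in the $W(f)$. Apply Lemma~\ref{l:noise}, test against a bounded Lipschitz function, and let $\delta'\to0$. This shows that $(J_r(\varphi_r))_{r\le R}\to(\Theta_r)_{r\le R}$ in law, given $Y$.

By \eqref{eq:norm}, the terms $r>R$ of \eqref{eq:chaos} are uniformly small in $L^2(\Q)$ when $R$ is large and $T_n$ is bounded. This proves (b). If $T_n\to0$, the terms $r\ge2$ have total norm $O(T_n^{1/2})$, which proves (a).
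\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cross}]
Here $s^2=T_nb^2\to\infty$. Fix $A>0$ and consider the window $|m-n\rho|\le As$. Any choice of $m$ in the window gives a central sequence. So by Proposition~\ref{p:conv}, $Z_{n,m}\to\ZZ_T$ in law, uniformly over the window. The window has $B_n$-probability at least $1-A^{-2}$, and the first assertion follows.

In the window, \eqref{eq:second} makes $Z_{n,m}\log Z_{n,m}$ uniformly integrable. Hence $\E[Z_{n,m}\log Z_{n,m}]\to F(T)$ uniformly there. For arbitrary $m$, Jensen's inequality, \eqref{eq:second} and the bound $h\le C$ give
\begin{equation}\label{eq:KL}
0\le\E[Z_{n,m}\log Z_{n,m}]\le\log\E Z_{n,m}^2\le C_T\,h_n(m)^{-1/4}.
\end{equation}
By \eqref{eq:root}, we have
\begin{equation}\label{eq:hmom}
\sum_mB_n(m)\,h_n(m)^{-1/2}\le C\qquad\text{for }s\ge1 .
\end{equation}
By Cauchy--Schwarz, the terms of \eqref{eq:In} outside the window therefore contribute at most $C_T/A$. Letting $A\to\infty$ gives $I_n\to F(T)$.
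\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:words}]
Take the deletion channel \eqref{eq:exact} with $\eps=m/n$, and write $Y=w$. Given $K_n=m$, the set of copied positions is a uniform $m$-subset of $\{1,\ldots,n\}$. Therefore
\[
Z_{n,m}=\Omega_n(w)\Big/\Big(\binom nm\prod_k\nu(w_k)\Big)=Z .
\]
The two definitions of $T_n$ agree, and the sequence is central because $m=n\rho$ and $s^2\ge m/2$. Parts (a) and (b) now follow from Proposition~\ref{p:conv}, since
\[
\E\Theta_1^2=\int_0^1\frac{dt}{2\sqrt{\pi t(1-t)}}=\frac{\sqrt\pi}2 .
\]

For (c) we distinguish $\Q$ from $Z\Q$ by a linear statistic, in the manner of \cite{ACHZ}. In this paragraph and the next two, constants may depend on $\nu$. Let $A=T_n^{1/6}$, let $D$ be the set of $(i,k)\in[1,n]\times[1,m]$ with $|k-\eps i|\le As$, and put $S=\sum_{D}\eta(X_i,Y_k)$. Under $\Q$, the variable $S$ is centered with variance $\chi^2|D|\le CAns$.

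The measure $Z\Q$ is the law of the channel given $K_n=m$. Under this conditioning, $(K_i-\eps i)/(n-i)$ is a martingale for $i<n$, and $\Var K_i\le s^2$. Doob's inequality on $[0,n/2]$ and time reversal give $\max_i|K_i-\eps i|\le As$ with probability at least $1-8A^{-2}$.

Condition on such a pattern, and let $V_i$ consist of $X_i$ together with its copy, if there is one. The $V_i$ are independent. All $m$ pairs formed by a letter and its own copy belong to $D$. They contribute i.i.d.\ bounded terms of mean $\iint\eta(1+\eta)\,d\nu\,d\mu=\chi^2$. Every other term of $S$ depends on two variables $V_i,V_{i'}$, and is centered in each of them by \eqref{eq:cent}. At most two terms belong to the same pair $\{i,i'\}$. So $S$ has conditional mean $m\chi^2$ and conditional variance at most $CAns$. Let $G=\{S>m\chi^2/2\}$. Since $\chi^2m^2/(ns)=\sqrt{T_n}$, Chebyshev's inequality gives
\[
\E\min(Z,1)\le\Q(G)+\E[Z\1_{G^c}]\le8A^{-2}+CAT_n^{-1/2}\le CT_n^{-1/3}.\qedhere
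\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:JS}]
A log-normal variable $L$ of mean one satisfies $\log\E L^3=3\log\E L^2$. By \eqref{eq:DT}, $\log\E\ZZ_T^3\sim T$ whereas $3\log\E\ZZ_T^2\sim3T/4$. So we can fix $T$ for which $\ZZ_T$ is not log-normal. Being positive and nondegenerate, it is not normal either. Choose $m\asymp n^{2/3}$ with $T_n\to T$. By Theorem~\ref{t:words}(b), there are deterministic words $w_n$ with $\Omega_n(w_n)/\E\Omega_n(w_n)\to\ZZ_T$ in law. The convergence of types theorem, applied to $\Omega_n(w_n)$ and to its logarithm, completes the proof.
\end{proof}

\subsection{Proofs of Lemmas~\ref{l:exp}, \ref{l:coef} and \ref{l:noise}}\label{s:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:exp}]
Multiply out the product in \eqref{eq:Z}. Copies of different input letters occupy different output positions, in the same order. So only chains occur, and the coefficient of $\eta_z$ is
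\begin{equation}\label{eq:psiprob}
\psi_r(z)=\PP\big(R_{i_j}=1\text{ and }K_{i_j}=k_j\text{ for all }j\le r\ \big|\ K_n=m\big).
\end{equation}
Independence of the steps turns this into \eqref{eq:psi}.

Let $z$ and $z'$ be chains, one of which may be empty. If an input index $i$ occurs in only one of them, then $X_i$ appears in exactly one factor of $\eta_z\eta_{z'}$. Integrating over $X_i$ gives zero, by \eqref{eq:cent}. The same holds for output indices. If $z$ and $z'$ use the same input indices and the same output indices, then $z=z'$, because there is only one increasing bijection between two finite subsets of $\Z$ of equal size. Finally, the $r$ factors of $\eta_z$ are independent, so $\E\eta_z^2=\chi^{2r}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:coef}]
Fix $t\in\Delta_r$ and put $i_j=\lceil nt_j\rceil$. If two of the $i_j$ coincide, then $\varphi_r(t,\cdot)=0$, so assume they are distinct. Let $g_j=i_j-i_{j-1}$ for $j\le r$, and $g_{r+1}=n+1-i_r$. Then $t_j-t_{j-1}\le2g_j/n$ for all $j\le r+1$.

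Each of the $r+1$ probabilities in the numerator of \eqref{eq:psi} is a point mass of a sum of independent Bernoulli variables. The $j$-th sum has variance at least $(g_j-1)v$. By \eqref{eq:sup}, and since $v\le1$, the $j$-th probability is at most
\[
C(g_jv)^{-1/2}\le Cs^{-1}(t_j-t_{j-1})^{-1/2}.
\]
Consequently
\begin{equation}\label{eq:phisup}
\sup_u\varphi_r(t,u)\le C^rh^{-1}\prod_{j=1}^{r+1}(t_j-t_{j-1})^{-1/2}.
\end{equation}
Next, summing \eqref{eq:psiprob} over $k_1,\ldots,k_r$ gives
\begin{equation}\label{eq:phimass}
\int_{\R^r}\varphi_r(t,u)\,du=\frac{\PP(K_n=m\mid R_{i_1}=\cdots=R_{i_r}=1)}{B_n(m)} .
\end{equation}
Under this conditioning, $K_n$ has variance at least $(n-r)v$. As $r(n-r+1)\ge n$, the bound \eqref{eq:sup} shows that \eqref{eq:phimass} is at most $C\sqrt r/h$. Multiplying by \eqref{eq:phisup}, we obtain
\begin{equation}\label{eq:dom}
\int_{\R^r}\varphi_r(t,u)^2\,du\le C^rh^{-2}\prod_{j=1}^{r+1}(t_j-t_{j-1})^{-1/2}.
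\end{equation}
The product has integral $\pi^{(r+1)/2}/\Gamma(\frac{r+1}2)$ over $\Delta_r$. This proves \eqref{eq:norm}.

Now take a central sequence. By passing to subsequences, we may assume that $(m-n\rho)/s\to a$. Fix $(t,u)\in\Delta_r\times\R^r$. Since $m/s\to\infty$, the cells containing the points $(t_j,u_j)$ eventually form a chain. The $j$-th sum above has mean $g_j\rho+O(1)$ and variance $g_jv+O(1)$. Its law is evaluated at $g_jm/n+s(u_j-u_{j-1})+O(1)$. By \eqref{eq:llt},
\[
\varphi_r(t,u)\to\frac1{p(1,a)}\prod_{j=1}^{r+1}p\big(t_j-t_{j-1},\,u_j-u_{j-1}+a(t_j-t_{j-1})\big)=\varrho_r(t,u).
\]
The last equality holds because the terms in $a$ cancel. The same local limit theorem shows that \eqref{eq:phimass} tends to $1$. By Scheff\'e's lemma, $\varphi_r(t,\cdot)\to\varrho_r(t,\cdot)$ in $L^1(\R^r)$. By \eqref{eq:phisup}, the convergence also holds in $L^2(\R^r)$. The bound \eqref{eq:dom} passes to the limit $\varrho_r$, and dominated convergence in $t$ finishes the proof.
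\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:noise}]
The argument is of the type used for degenerate quadratic forms in \cite{dJ}. Constants here may depend on $f$ and $\kappa$. By linearity and the Cram\'er--Wold device, it suffices to treat a single $f$. Since $m/s\to\infty$, eventually $f_{ik}=0$ unless $1\le k\le m$. The matrix $(f_{ik})$ is bounded. It has at most $Cs$ nonzero entries for each $i$, and at most $Csn/m$ for each $k$.

Write $W_n(f)=\sum_i\xi_i$, where $\xi_i=\chi^{-1}(ns)^{-1/2}\sum_kf_{ik}\eta(X_i,Y_k)$. Given $Y$, the $\xi_i$ are independent and centered. Given $X_i$, the terms of $\xi_i$ are independent and centered, so
\[
\sum_i\E\xi_i^4\le\frac{3\kappa}{(ns)^2}\sum_i\Big(\sum_kf_{ik}^2\Big)^2\le\frac Cn\to0 .
\]
Thus Lyapunov's condition holds conditionally on $Y$, in probability.

It remains to identify the conditional variance. It equals
\[
V=\frac1{\chi^2ns}\sum_{k,k'}G_{kk'}\,\gamma(Y_k,Y_{k'}),
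\]
where
\[
G_{kk'}=\sum_if_{ik}f_{ik'},\qquad\gamma(y,y')=\int\eta(x,y)\eta(x,y')\,\nu(dx).
\]
By \eqref{eq:cent}, $\gamma$ is centered in each argument, and $\E\gamma(Y_k,Y_k)=\chi^2$. Hence
\[
\E V=(ns)^{-1}\sum_{i,k}f_{ik}^2\to\|f\|_{L^2}^2 .
\]
Terms of $V$ with different index sets $\{k,k'\}$ are uncorrelated. Also $\E\gamma(Y_k,Y_{k'})^2\le\kappa\chi^4$ for all $k,k'$, by Cauchy--Schwarz. Therefore
\[
\Var V\le\frac{C}{(ns)^2}\,\max_{k,k'}|G_{kk'}|\sum_{k,k'}|G_{kk'}|\le\frac C{(ns)^2}\cdot\frac{sn}m\cdot ns^2=\frac{Cs}m\to0 .
\]
So $V\to\|f\|_{L^2}^2$ in probability, and Lyapunov's central limit theorem gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{t:rate}: from one block to the information rate}\label{s:rate}

The following inequality is not asymptotic. Its error term depends on the two lengths only through their ratio, apart from $I_\ell$.

\begin{lem}\label{l:block}
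For every channel and all integers $n>2\ell$ with $\ell v\ge1$,
\[
I_n-2I_\ell-\frac12\log\frac n\ell-C\ \le\ n\I\ \le\ I_n .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
We first compute the growth of $F$. Jensen's inequality for the probability measure with density $\ZZ_T$ gives
\[
\log\E\ZZ_T^{\,a}\ge(a-1)F(T)\qquad\text{for all }a>0 .
\]
By \eqref{eq:DT}, it follows that $\limsup F(T)/T\le a(a+1)/24$ for $a>1$, and $\liminf F(T)/T\ge a(a+1)/24$ for $a<1$. Letting $a\to1$,
\begin{equation}\label{eq:F}
\lim_{T\to\infty}\frac{F(T)}T=\frac1{12}.
\end{equation}

Now fix $T>2$ and consider a weak sequence of channels. Then $N=b^2/v\to\infty$. Apply Lemma~\ref{l:block} with $\ell=\lceil N\rceil$ and $n=\lceil TN\rceil$, noting that $\ell v\ge b^2\to\infty$. By Theorem~\ref{t:cross}, $I_n\to F(T)$ and $I_\ell\to F(1)$. Hence
\[
\frac{F(T)-2F(1)-\frac12\log T-C}T\le\liminf N\I\le\limsup N\I\le\frac{F(T)}T .
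\]
Let $T\to\infty$ and use \eqref{eq:F}. This gives $N\I\to1/12$, which is the first assertion.

For the second, suppose only that $b\ge1$, and take $n=\lceil N\rceil$. Then $T_n\le2$ and $s\ge1$. The bounds \eqref{eq:KL} and \eqref{eq:hmom} did not use the fourth moment of $\eta$. Together with \eqref{eq:In} they give $I_n\le C$, so $\I\le C/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:block}]
The upper bound is \eqref{eq:rate}. For the lower bound, take an input of length $Ln$ and cut it into $L$ blocks of length $n$. The \emph{core} of a block is what remains after removing its first $\ell$ and last $\ell$ positions. The \emph{gaps} are the intervals between consecutive cores, together with the two end intervals. Let $X^\circ$ be the collection of input letters in the cores, and let $\bK=(K_{jn})_{1\le j\le L}$. By data processing and the chain rule,
\begin{equation}\label{eq:split}
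I_{Ln}\ge I(X^\circ;Y)=I(X^\circ;Y,\bK)-I(X^\circ;\bK\mid Y).
\end{equation}

\smallskip
\noindent{\bf Step 1: the first term.} Knowing $(Y,\bK)$ is the same as knowing the outputs of the $L$ blocks separately, and the blocks are independent. Consider one block. Write $X^{(1)},X^{(2)},X^{(3)}$ for its three parts, where $X^{(2)}$ is the core. Let $Y^{(1)},Y^{(2)},Y^{(3)}$ be their outputs and $Y'$ the concatenation of these. Then
\begin{align*}
I_n-I(X^{(2)};Y')&=I(X^{(1)},X^{(3)};Y'\mid X^{(2)})\\
&\le I(X^{(1)},X^{(3)};Y^{(1)},Y^{(2)},Y^{(3)}\mid X^{(2)})=2I_\ell,
\end{align*}
because the three pairs $(X^{(j)},Y^{(j)})$ are independent. Thus
\begin{equation}\label{eq:step1}
I(X^\circ;Y,\bK)\ge L(I_n-2I_\ell).
\end{equation}

\smallskip
\noindent{\bf Step 2: the second term.} Let $\bK^\circ$ record the number of letters emitted by each core and by each gap. We claim that $\bK$ and $(X^\circ,Y)$ are conditionally independent given $\bK^\circ$.

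To see this, condition on the patterns in all the gaps. The inputs and outputs of the cores are unaffected. The input letters in the gaps are not part of $X^\circ$, and both their copies and the spurious letters have law $\mu$. So each gap emits an i.i.d.\ word with letters of law $\mu$, independently of the cores and of the other gaps. The conditional law of $(X^\circ,Y,\bK^\circ)$ therefore depends on the gap patterns only through the lengths of these words, and the lengths are recorded in $\bK^\circ$. Since $\bK$ is a function of $\bK^\circ$ and the gap patterns, the claim follows. Hence
\[
I(X^\circ;\bK\mid Y)\le I(\bK;X^\circ,Y)\le I(\bK;\bK^\circ)=H(\bK)-H(\bK\mid\bK^\circ).
\]

Let $H_g$ be the entropy of $K_g$. Then $H(\bK)=LH_n$. Given $\bK^\circ$, the only remaining uncertainty in $\bK$ is how the output of each of the $L-1$ inner gaps divides between its two halves. These divisions are conditionally independent, and each has conditional entropy
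\[
H(K_\ell\mid K_{2\ell})=2H_\ell-H_{2\ell}.
\]
Therefore
\begin{equation}\label{eq:step2}
I(X^\circ;\bK\mid Y)\le LH_n-(L-1)(2H_\ell-H_{2\ell}).
\end{equation}

\smallskip
Insert \eqref{eq:step1} and \eqref{eq:step2} into \eqref{eq:split}, divide by $L$, and let $L\to\infty$. This gives
\[
n\I\ge I_n-2I_\ell-(H_n-2H_\ell+H_{2\ell}).
\]
By \eqref{eq:ent}, $|H_g-\frac12\log(gv)|\le C$ for all $g\ge\ell$. So the expression in parentheses is at most $\frac12\log(n/\ell)+C$.
\end{proof}

\appendix
\section{Local estimates for sums of Bernoulli variables}

The following facts are classical. We include the proof because we need them uniformly in the success probabilities.

\begin{lem}\label{l:llt}
Let $S$ be a finite sum of independent Bernoulli variables, with mean $a$ and variance $\sigma^2$. Then
\begin{equation}\label{eq:sup}
\sup_k\PP(S=k)\le C(1+\sigma^2)^{-1/2}.
\end{equation}
Along any sequence of such sums with $\sigma\to\infty$,
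\begin{equation}\label{eq:llt}
\sup_k\Big|\sigma\PP(S=k)-p\Big(1,\frac{k-a}\sigma\Big)\Big|\to0 .
\end{equation}
If $\sigma\ge1$, then
\begin{equation}\label{eq:root}
\sum_k\PP(S=k)^{1/2}\le C\sqrt\sigma
\end{equation}
and
\begin{equation}\label{eq:ent}
|H(S)-\log\sigma|\le C .
\end{equation}
\end{lem}

\begin{proof}
For $\lambda\in[0,1]$ we have $|1-\lambda+\lambda e^{\mathrm i\theta}|^2=1-2\lambda(1-\lambda)(1-\cos\theta)$. Hence
\[
|\mathbf Ee^{\mathrm i\theta S}|\le e^{-\sigma^2(1-\cos\theta)}\le e^{-2\sigma^2\theta^2/\pi^2},\qquad|\theta|\le\pi .
\]
Fourier inversion gives \eqref{eq:sup}. The summands are bounded, so when $\sigma\to\infty$ the characteristic function of $(S-a)/\sigma$ converges pointwise to $e^{-\theta^2/2}$. Fourier inversion and dominated convergence then give \eqref{eq:llt}.

Suppose $\sigma\ge1$, and put $\omega_k=1+(k-a)^2/\sigma^2$. Then $\sum_k\omega_k\PP(S=k)=2$ and $\sum_k\omega_k^{-1}\le C\sigma$, so \eqref{eq:root} follows from Cauchy--Schwarz. Finally,
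\[
-\log\sup_k\PP(S=k)\le H(S)\le2\log\sum_k\PP(S=k)^{1/2},
\]
where the second inequality is Jensen's. Together with \eqref{eq:sup} and \eqref{eq:root}, this proves \eqref{eq:ent}.
\end{proof}

\end{document}
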